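\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cro}{\mathrm{cr}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{The second largest component of a random chord diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a uniformly random chord diagram with $n$ chords and $m$ crossings, and the size $L_2$ of the second largest component of its intersection graph. Acan and Pittel conjectured that $m\approx n^{3/2}$ is the threshold for $L_2$ to be bounded.

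We disprove this conjecture and give the correct answer. For each $k\geq2$ the threshold for $L_2<k$ is $n^{1+1/k}$, and we compute the limiting probability at this threshold. So, when $m/n\to\infty$, the second component is bounded if and only if $m\geq n^{1+\delta}$ for some $\delta>0$.

Then we describe $L_2$ where it is unbounded, assuming $\liminf m/(n\log n)>1/\pi^2$. It falls from a power of $n$ to order $\log n$ in a phase transition at $m=\frac2{\pi^2}n(\log n+\frac12\log\log n+O(1))$. We give limit laws before and inside this window, and a law of large numbers after it. The proofs use labelled lattice paths similar to those through which Josuat-Verg\`es computed the partition function of the partially asymmetric exclusion process.
\end{abstract}

\section{Introduction}

\subsection{Chord diagrams with a given number of crossings}

A \emph{chord diagram} of size $n$ is a perfect matching of the points $1,\dots,2n$, placed clockwise on a circle. Its \emph{intersection graph} has the chords as vertices, and an edge for each pair of crossing chords. A \emph{component} of the diagram is a connected component of this graph, and its \emph{size} is its number of chords. We denote by $L_1\geq L_2$ the two largest sizes, with $L_2=0$ if the diagram is connected.

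Touchard \cite{Tou} and Riordan \cite{Rio} counted diagrams by crossings. For a uniform diagram of size $n$, Stein and Everett \cite{SE} showed that the probability of being connected tends to $1/e$. Flajolet and Noy \cite{FN} showed that such a diagram typically has about $n^2/6$ crossings, and consists of one large component and some isolated chords. See \cite{Ac} for more on this model.

Acan and Pittel \cite{AP} proposed to fix the number $m$ of crossings as well, which gives an analogue of the Erd\H{o}s-R\'enyi graph $G(n,m)$. We write $\PP_{n,m}$ for the uniform law on diagrams of size $n$ with $m$ crossings. They estimated the number of these diagrams for $m$ up to about $\frac2{\pi^2}n\log n$, and studied the largest component in this range. For larger $m$ they obtained only a gap property for the densest component, and they pointed to the lack of a coupling between different values of $m$ as an obstacle. In the introduction of \cite{AP} they conjecture that
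\begin{quote}
``$m(n)\approx n^{3/2}$ is the threshold value of $m$ for the second largest component to be of bounded size.''
\end{quote}
This conjecture is the subject of the present article. We do not use the results of \cite{AP}.

\subsection{The thresholds for a bounded second component}

Throughout, $m=m(n)\leq\binom n2$ and $n\to\infty$. Let $\kappa_k$ be the number of connected diagrams of size $k$. The first values are $1,1,4,27,248$.

\begin{thm}\label{th1}
Let $k\geq2$ be a fixed integer. Suppose that $m/n\to\infty$ and $m/n^{1+1/k}\to\lambda\in[0,\infty]$. Then:
\begin{equation}\label{main1}
 \PP_{n,m}(L_2<k)\longrightarrow \exp\Big(-\frac{2\kappa_k}{(4\lambda)^k}\Big),
\end{equation}
where the limit is $0$ if $\lambda=0$, and $1$ if $\lambda=\infty$.
\end{thm}

In particular $L_2=k$ with probability tending to 1 when $n^{1+1/(k+1)}\ll m\ll n^{1+1/k}$. For example $L_2=2$ when $m\sim n^{7/5}$, which contradicts the conjecture.

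\begin{cor}\label{cor1}
Suppose that $m/n\to\infty$. Then $L_2$ is bounded in probability if and only if $\liminf \log m/\log n>1$.
\end{cor}

The value $n^{3/2}$ does have a meaning. By the case $k=2$, it is the threshold for the structure found by Flajolet and Noy, where all components but one are isolated chords. When $m\sim\lambda n^{3/2}$ this structure has limiting probability $\exp(-1/(8\lambda^2))$.

\subsection{The size of an unbounded second component}

For $x>0$, let
\begin{equation}\label{defI}
 I(x)=\min_{0<\phi<\pi}\big(2\phi^2-2x\log\sin\phi\big).
\end{equation}
We will see that $I$ increases from $0$ to $\pi^2/2$.

\begin{thm}\label{th2}
Suppose that $\liminf m/(n\log n)>1/\pi^2$ and $m=n^{1+o(1)}$. Let
\begin{equation}\label{defrho}
 \eps=\log\Big(1+\frac nm\Big),\qquad \rho=8\sqrt2\; n\,\eps^{-1/2}e^{-\pi^2/(2\eps)}.
\end{equation}
\begin{enumerate}
\item If $\rho\to\infty$, then for each $y>0$:
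\[ \PP_{n,m}\big(L_2\leq y\rho^2\eps^{-2}\big)\longrightarrow e^{-\pi/\sqrt y}. \]
\item If $\rho\to\rho_0\in(0,\infty)$, then for each $y>0$:
\[ \PP_{n,m}\big(L_2\leq y\eps^{-2}\big)\longrightarrow\exp\Big(-\rho_0\int_0^{\pi/\sqrt y}e^{r^2}dr\Big). \]
\item If $\rho\to0$, then $\eps L_2/x\to1$ in probability, where $x$ is the solution of $I(x)=\eps\log(n/\sqrt\eps)$.
\end{enumerate}
\end{thm}

The second case is the window $m=\frac2{\pi^2}n(\log n+\frac12\log\log n+O(1))$. When $m\sim\gamma n\log n$, the theorem shows that $L_2$ is a power of $n$ if $1/\pi^2<\gamma<2/\pi^2$, and has order $\log n$ if $\gamma>2/\pi^2$ (see Section~\ref{ranges}).

We use the classical encoding of diagrams by labelled paths and the Touchard-Riordan formula, which have counterparts in the treatment of weighted lattice paths by Josuat-Verg\`es \cite{JV}. There, a step whose weight has the form $1-q^h$ is resolved into $h$ labelled steps with weights $q^i-q^{i+1}$. Paths are then decomposed, and a moment becomes $(1-q)^{-n}$ times a sum of products of simple factors. We read $q^i-q^{i+1}$ as the law of a geometric random variable, and use this in two ways. For $m=O(n^{3/2})$, the factor $(1-q)^{-n}$ governs the fluctuations of the number of crossings, while the remaining factor gives the probability that an arc is disconnected from the rest of the diagram. For larger $m$, we work with the labels themselves and get a comparison inequality, which replaces the missing coupling.

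The plan is the following. Section~\ref{known} gathers facts about diagrams and paths. In Section~\ref{estim} we estimate the moments uniformly in $n$ and $q$. Sections~\ref{local} and \ref{compar} give the two ways of passing from the weight $q$ to a fixed number of crossings. The theorems are proved in Section~\ref{proofs}, and specialized in Section~\ref{ranges}.

The letters $c$ and $C$ denote positive constants that may change from line to line, and $u\asymp v$ means $cv\leq u\leq Cv$.

\section{Some known properties of chord diagrams}\label{known}

\subsection{Closed arcs}

\begin{defn}
An \emph{arc of size $j$}, where $1\leq j<n$, is a set of $2j$ cyclically consecutive points. It is \emph{small} if $j\leq n/2$. It is \emph{closed} in a diagram if no chord joins it to its complement. Reading a closed arc clockwise gives a diagram of size $j$, and we say that the arc \emph{carries} this diagram. A point is \emph{covered} if it lies in a small closed arc.
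\end{defn}

There are $2n$ arcs of size $j$, and $2j$ of them contain a given point. A chord inside a closed arc crosses no chord outside, so a closed arc is a union of components.

\begin{lem}\label{arcs}
If $L_2\geq k>0$, then some small closed arc contains a component of size at least $k$. In any diagram, the points that are not covered all belong to the same component.
\end{lem}

\begin{proof}
Let $K$ be a component. A chord outside $K$ crosses no chord of $K$, and $K$ is connected, so all of $K$ lies on one side of this chord. Hence each maximal run of points outside $K$ is a closed arc. It follows that two distinct components lie in two complementary closed arcs. One of these arcs is small, and this gives both statements.
\end{proof}

\subsection{Labelled paths and the Touchard-Riordan formula}\label{paths}

We recall the classical encoding of diagrams by histories \cite{Fla,ISV}. Read the points from $1$ to $2n$, and draw a step $\nearrow$ when a chord opens and a step $\searrow$ when it closes. This gives a Dyck path. Let $h_i$ be the starting height of its $i$th step $\searrow$. The sequences $h=(h_1,\dots,h_n)$ that arise form the set
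\[ \mathfrak D_n=\{\,h \mid h_i\geq1,\ h_{i+1}\geq h_i-1,\ h_n=1\,\}. \]
The $i$th step $\searrow$ closes one of $h_i$ open chords. Its \emph{label} $x_i\in\{0,\dots,h_i-1\}$ is the number of open chords that were opened after this one. The map $D\mapsto(h,x)$ is a bijection, and the number of crossings is $\cro(D)=\sum x_i$. For example the diagram $\{1,7\},\{2,8\},\{3,5\},\{4,6\}$ has $h=(4,3,2,1)$ and $x=(1,0,1,0)$. The arc $\{1,\dots,2j\}$ is closed if and only if $h_j=1$.

Let $T_{n,m}$ be the number of diagrams of size $n$ with $m$ crossings, and $T_n(q)=\sum_mT_{n,m}q^m$. With $[h]_q=1+q+\dots+q^{h-1}$, we have $T_n(q)=\sum_{h\in\mathfrak D_n}\prod_i[h_i]_q$. So $(1-q)^nT_n(q)$ is the sum of weights of labelled paths where the label $x$ has weight $q^x-q^{x+1}$. Up to reflection, these are the paths of \cite[Section~4]{JV} with no horizontal step and no boundary parameter.

\begin{prop}[Touchard \cite{Tou}, Riordan \cite{Rio}]
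We have:
\begin{equation}\label{TR}
 (1-q)^nT_n(q)=\sum_{i=0}^n(-1)^iq^{\binom{i+1}2}\left(\binom{2n}{n-i}-\binom{2n}{n-i-1}\right).
\end{equation}
\end{prop}

A bijective proof is due to Penaud \cite{Pen}. The formula is also the case $a=b=0$ of the one for Al-Salam-Chihara moments in \cite[Section~6]{JV}.

For $q=e^{-\eps}\in(0,1)$, let $\QQ_n$ be the law that gives probability $q^{\cro(D)}/T_n(q)$ to a diagram $D$ of size $n$. Both $\QQ_n$ and $\PP_{n,m}$ are invariant under rotation. We define:
\begin{equation}
 a_n=\Big(\frac{1-q}4\Big)^nT_n(q).
\end{equation}
This is the probability that a simple random walk of $2n$ steps is a Dyck path and that $n$ independent geometric labels satisfy $x_i<h_i$ for all $i$. Crossing numbers add over a closed arc and its complement. So for an arc $J$ of size $j$:
\begin{equation}\label{closedQ}
 \QQ_n(J\text{ is closed})=\frac{a_ja_{n-j}}{a_n}.
\end{equation}

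\section{Estimates for the moments}\label{estim}

In this section $q=e^{-\eps}$ is a free parameter, $\eps>0$ is sufficiently small, and $j\geq1$.

\subsection{An integral formula}

For $\mathrm{Re}\,\zeta>0$, let $A_j(\zeta)=4^{-j}(1-e^{-\zeta})^jT_j(e^{-\zeta})$, so that $a_j=A_j(\eps)$. The differences of binomial coefficients in \eqref{TR} are non-negative and sum to $\binom{2n}n$, hence:
\begin{equation}\label{trivial}
 |A_j(\zeta)|\leq1.
\end{equation}
The idea of writing \eqref{TR} as a Gaussian integral is due to Flajolet and Noy \cite{FN}. We need the following version. Let
\[ g_j(\phi)=\phi\,(\sin\phi)^{2j+1}e^{-2\phi^2/\eps}, \]
and let $\Phi_j$ be a random variable on $(0,\pi)$ with density proportional to $g_j$.

\begin{lem}\label{integral}
Uniformly in $j$, and in $\zeta=\eps(1+\ii\theta)$ with $|\theta|\leq\frac12$, we have:
\begin{align}
 a_j&=(1+O(\eps))\,\frac{8\sqrt{2/\pi}}{(2j+1)\eps^{3/2}}\int_0^\pi g_j(\phi)\,d\phi,\label{int1}\\
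 \frac{A_j(\zeta)}{a_j}&=\frac{1+O(\eps)}{(1+\ii\theta)^{3/2}}\left(\EE\exp\Big(\frac{2\ii\theta\,\Phi_j^2}{\eps(1+\ii\theta)}\Big)+O(\eps)\right).\label{int2}
\end{align}
\end{lem}

\begin{proof}
The binomial theorem gives
\[ (2\sin\phi)^{2j}\cos\phi=\sum_{i=0}^j(-1)^i\left(\tbinom{2j}{j-i}-\tbinom{2j}{j-i-1}\right)\cos\big((2i+1)\phi\big). \]
The integral over $\mathbb R$ of $\cos((2i+1)\phi)$ against $\sqrt{2/(\pi\zeta)}\,e^{-2\phi^2/\zeta}d\phi$ is $e^{-\zeta/8}e^{-\zeta\binom{i+1}2}$. So from \eqref{TR} and an integration by parts:
\begin{equation}\label{int0}
 A_j(\zeta)=\frac{8\sqrt{2/\pi}\;e^{\zeta/8}}{(2j+1)\zeta^{3/2}}\int_0^\infty\phi\,(\sin\phi)^{2j+1}e^{-2\phi^2/\zeta}d\phi.
\end{equation}
Let $S=\int_0^\pi(\sin\phi)^{2j+1}d\phi$. Since $\mathrm{Re}(1/\zeta)\geq4/(5\eps)$, the part $\phi>\pi$ of the integral in \eqref{int0} has modulus at most
\[ S\sum_{l\geq1}(l+1)\pi e^{-8l^2\pi^2/(5\eps)}\leq CSe^{-8\pi^2/(5\eps)}. \]
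On the other hand, the interval $[\frac\pi4,\frac\pi2]$ shows that $\int_0^\pi g_j\geq\frac\pi{16}Se^{-\pi^2/(2\eps)}$. So the part $\phi>\pi$ is $O(\eps)\int_0^\pi g_j$. This gives \eqref{int1}, and also \eqref{int2} since $\frac1\eps-\frac1\zeta=\frac{\ii\theta}{\eps(1+\ii\theta)}$.
\end{proof}

\subsection{The order of magnitude of $a_j$}

The function $f(\phi)=2\phi^2-2x\log\sin\phi$ in \eqref{defI} is convex. Its minimum is at the point $\phi_x\in(0,\frac\pi2)$ where $\phi_x\tan\phi_x=x/2$. Hence $I'(x)=-2\log\sin\phi_x$, so $I$ is increasing and strictly concave. As $x\to0$ we have $\phi_x^2\sim x/2$, and as $x\to\infty$ we have $\frac\pi2-\phi_x\sim\pi/x$. It follows that:
\begin{align}
 I'(x)&=\log(2/x)+o(1), & I(x)&\sim x\log(1/x) && (x\to0),\label{I0}\\
 I'(x)&\sim\pi^2/x^2, & \pi^2/2-I(x)&\sim\pi^2/x && (x\to\infty).\label{Iinf}
\end{align}
Let $\Delta(x)=2I(x)-I(2x)$. Its derivative is positive and tends to $2\log2$ at $0$, so:
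\begin{equation}\label{Delta}
 \Delta(x)\geq c\min(x,1).
\end{equation}

\begin{prop}\label{aj}
Uniformly in $j$ and $\eps$, we have:
\begin{equation}\label{aj1}
 a_j\asymp(1+j\eps)^{-3/2}e^{-I(j\eps)/\eps}.
\end{equation}
Moreover, let $\delta>0$ be fixed. As $\eps\to0$, uniformly for $j\geq\delta\eps^{-2}$, we have $\Phi_j\to\pi/2$ in probability and
\begin{equation}\label{aj2}
 a_j\sim2\sqrt2\,\pi\,(j\eps)^{-3/2}\exp\Big(-\frac{\pi^2}{2\eps}+\frac{\pi^2}{j\eps^2}\Big).
\end{equation}
\end{prop}

\begin{proof}
Let $x=j\eps$, so that $g_j(\phi)=\phi\sin\phi\;e^{-f(\phi)/\eps}$. Let $w=\sqrt{\eps/(1+x)}$. We have $\phi_x^2\asymp x/(1+x)$, and hence $w\leq C\phi_x$ because $\eps\leq x$. Also $f''(\phi)=4+2x/\sin^2\phi$. This is at least $2(1+x)$ on $(0,\pi)$, so
\[ \int_0^\pi g_j\leq e^{-I(x)/\eps}\int_{\mathbb R}\phi^2e^{-(\phi-\phi_x)^2/w^2}d\phi\leq Cw\phi_x^2e^{-I(x)/\eps}. \]
On $[\phi_x,\frac32\phi_x]$ we have $\sin\phi\asymp\phi_x$ and $f''\leq C(1+x)$. Integrating over $[\phi_x,\phi_x+cw]$ gives a lower bound of the same order. Now \eqref{aj1} follows from \eqref{int1}.

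For the second statement, put $\phi=\frac\pi2-r/\sqrt j$ and $b=1/(\eps\sqrt j)\leq\delta^{-1/2}$. Then
\[ e^{\pi^2/(2\eps)}g_j(\phi)=\phi\,\big(\cos(r/\sqrt j)\big)^{2j+1}\exp\Big(2\pi br-\frac{2r^2}{j\eps}\Big). \]
For fixed $r$ this is $\frac\pi2e^{-r^2+2\pi br}+o(1)$, and it is always at most $\pi e^{-r^2+2\pi b|r|}$. By dominated convergence $\Phi_j\to\pi/2$, and $\int_0^\pi g_j\sim\frac12\pi^{3/2}j^{-1/2}e^{-\pi^2/(2\eps)+\pi^2b^2}$. This gives \eqref{aj2}.
\end{proof}

\subsection{Ratios and sums}

Let $\eta=\eps^{-3/2}e^{-\pi^2/(2\eps)}$, and
\[ s_l=\sum_{1\leq j\leq l/2}2j\,\frac{a_ja_{l-j}}{a_l}. \]
By \eqref{closedQ}, a given point is covered with probability at most $s_l$ under $\QQ_l$.

\begin{lem}\label{sums}
For $1\leq j\leq l/2$ and real $k\geq1$, we have:
\begin{gather}
 c\leq\frac{a_{l-j}}{a_l}\leq Ce^{jI'(l\eps/2)},\qquad
 \frac{a_ja_{l-j}}{a_l}\leq C(1+j\eps)^{-3/2}e^{-\Delta(j\eps)/\eps},\label{ratio}\\
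 \sum_{j\geq k}a_j\leq C\eps^{-1}(1+k\eps)^{-1/2}e^{-I(k\eps)/\eps}.\label{tail}
\end{gather}
Moreover, as $\eps\to0$:
\begin{enumerate}
\item if $k$ is a fixed integer, then $a_k\sim(2k-1)!!\,(\eps/4)^k$ and $\sum_{j\geq k}a_j=O(\eps^k)$,
\item if $l\to\infty$ and $\eta\sqrt l\to0$, then $s_l\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{aj1}, $a_{l-j}/a_l\asymp\exp\big((I(l\eps)-I(l\eps-j\eps))/\eps\big)$. The increment of $I$ here is positive. By concavity it is at most $j\eps I'(l\eps/2)$, and also at most $I(2j\eps)-I(j\eps)$. This proves \eqref{ratio}. The bound \eqref{tail} comes from \eqref{aj1} since $I$ is increasing.

For fixed $k$, we have $T_k(q)\to(2k-1)!!$, which gives $a_k$. By \eqref{tail} and \eqref{aj1}, $\sum_{j\geq k+1}a_j=O(a_{k+1}/\eps)=O(\eps^k)$. This proves the first point.

For the second point we cut the sum $s_l$ into three parts.
\begin{itemize}
\item If $j\geq\eps^{-2}$, then $\Delta(j\eps)\geq\pi^2/2-C\eps$ by \eqref{Iinf}. By \eqref{ratio} the $j$th term is at most $C\eta j^{-1/2}$, and the total is $O(\eta\sqrt l)$.
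\item If $\eps^{-1}\leq j<\eps^{-2}$, the total is $O(\eps^{-4}e^{-c/\eps})$ by \eqref{Delta} and \eqref{ratio}.
\item If $j<\eps^{-1}$, the $j$th term is at most $Cje^{-cj}$ for the same reason. So it suffices to show that it tends to $0$ for fixed $j$. Since $I(j\eps)\geq j\eps I'(j\eps)$, it is at most $Cj\exp\big(-j(I'(j\eps)-I'(l\eps/2))\big)$. For any fixed $R$ we eventually have $I'(l\eps/2)\leq I'(R\eps)$, and $I'(j\eps)-I'(R\eps)\to\log(R/j)$ by \eqref{I0}. Since $R$ is arbitrary, the term tends to $0$.\qedhere
\end{itemize}
\end{proof}

\section{Fixing the number of crossings by a local limit theorem}\label{local}

In this section we assume:
\begin{equation}\label{H}
 m/n\to\infty,\qquad m=O(n^{3/2}),\qquad q=e^{-\eps}=\frac m{m+n}.
\end{equation}
So $\eps$ is as in \eqref{defrho}, $\eps\sim n/m$, and $\omega=1/(\eps\sqrt n)$ is bounded. Constants may depend on a bound for $\omega$. Note that $m/n=q/(1-q)$ is the mean of a geometric label. Passing from a weighted model to a fixed total through a local limit theorem is a standard method. The point here is uniformity as $q\to1$.

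\subsection{The number of crossings under $\QQ_l$}

Let $P_l(s)=\QQ_l(\cro=s)$.

\begin{lem}\label{llt}
Uniformly for $n/2\leq l\leq n$ and $s\in\mathbb Z$, we have:
\begin{equation}\label{llt1}
 \frac{\sqrt n}\eps P_l(s)=\sqrt{\frac n{2\pi l}}\,\exp\Big(-\frac{nu^2}{2l}\Big)+o(1),
 \qquad u=\frac\eps{\sqrt n}\Big(s-\frac{lm}n\Big)+\frac{\pi^2\omega}2.
\end{equation}
If $\omega\to0$ and $j=o(n)$, then $\frac\eps{\sqrt n}(\cro-jm/n)\to0$ in probability under $\QQ_j$.
\end{lem}

\begin{proof}
Let $\zeta=\eps(1+\ii\theta)$ with $|\theta|\leq\pi/\eps$. The expectation of $e^{-\ii\eps\theta\,\cro}$ under $\QQ_l$ is:
\[ \varphi_l(\theta)=\chi(\theta)^l\,\frac{A_l(\zeta)}{a_l},\qquad\text{where }\ \chi(\theta)=\frac{1-q}{1-qe^{-\ii\eps\theta}}. \]
The function $\chi$ is the characteristic function of $-\eps\xi$, with $\xi$ a geometric label. The variable $\eps\xi$ has variance $q\eps^2/(1-q)^2\to1$ and a bounded third moment. So for fixed $t$, uniformly in $l\leq n$:
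\begin{equation}\label{chi}
 \chi(t/\sqrt n)^l=\exp\Big(-\ii t\,\frac{\eps}{\sqrt n}\,\frac{lm}n-\frac{lt^2}{2n}+o(1)\Big).
\end{equation}
Also, for $n$ large, $|\chi(\theta)|^{-2}=1+4q(1-q)^{-2}\sin^2(\eps\theta/2)\geq1+\theta^2/3$.

Let $n/2\leq l\leq n$. For $|\theta|\leq\frac12$, \eqref{int2} gives $|A_l(\zeta)/a_l|\leq Ce^{2\pi^2\theta^2/\eps}$. Since $1/\eps=o(n)$, we get $|\varphi_l(\theta)|\leq Ce^{-cn\theta^2}$. For $|\theta|>\frac12$ we use \eqref{trivial}, together with $1/a_l=e^{o(n)}$ from \eqref{aj1}, and get $|\varphi_l(\theta)|\leq e^{-cn}$. For $\theta=t/\sqrt n$ with $t$ fixed, we have $\Phi_l\to\pi/2$ by Proposition~\ref{aj}, because $l\eps^2$ is bounded below. So \eqref{int2} gives $A_l(\zeta)/a_l=e^{\ii\pi^2\omega t/2}+o(1)$. By Fourier inversion and dominated convergence:
\[ \frac{\sqrt n}\eps P_l(s)=\frac{\sqrt n}{2\pi}\int_{-\pi/\eps}^{\pi/\eps}\varphi_l(\theta)e^{\ii\eps\theta s}d\theta
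 =\frac1{2\pi}\int_{\mathbb R}e^{\ii tu-lt^2/(2n)}dt+o(1), \]
which is \eqref{llt1}.

If $\omega\to0$, then \eqref{int2} gives $A_j(\zeta)/a_j\to1$ for $\theta=t/\sqrt n$, uniformly in $j$. With \eqref{chi} and $j=o(n)$, the characteristic function of $\frac\eps{\sqrt n}(\cro-jm/n)$ tends to $1$.
\end{proof}

\subsection{The probability that given arcs are closed}

\begin{prop}\label{transfer}
Let $r$ be fixed, and let $J_1,\dots,J_r$ be disjoint arcs whose sizes $j_1,\dots,j_r$ have sum $K\leq n/2$. Let $\mathfrak F_i$ be a set of diagrams of size $j_i$, and $p_i=\QQ_{j_i}(\mathfrak F_i)$. Let $E$ be the event that each $J_i$ is closed and carries an element of $\mathfrak F_i$. Then:
\begin{equation}\label{tr1}
 \PP_{n,m}(E)\leq C\prod_{i=1}^rp_ia_{j_i}.
\end{equation}
If $K$ is bounded, or if $K=o(n)$ and $m=o(n^{3/2})$, then:
\begin{equation}\label{tr2}
 \PP_{n,m}(E)=\Big(\prod_{i=1}^rp_i+o(1)\Big)\prod_{i=1}^ra_{j_i}.
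\end{equation}
\end{prop}

\begin{proof}
A diagram in $E$ consists of diagrams $D_i\in\mathfrak F_i$ and a diagram of size $n-K$ with $m-\mu$ crossings, where $\mu=\sum\cro(D_i)$. We have $T_{l,s}=q^{-s}T_l(q)P_l(s)$. So, if the $D_i$ are independent with laws $\QQ_{j_i}$:
\[ \PP_{n,m}(E)=\Big(\prod_ia_{j_i}\Big)\,\frac{a_{n-K}}{a_n}\;
 \EE\left[\frac{P_{n-K}(m-\mu)}{P_n(m)}\prod_i\mathbf 1(D_i\in\mathfrak F_i)\right]. \]
By \eqref{aj2}, the ratio $a_{n-K}/a_n$ is bounded, and tends to $1$ if $K=o(n)$. By \eqref{llt1}, $P_n(m)\asymp\eps/\sqrt n$ and the ratio $P_{n-K}(m-\mu)/P_n(m)$ is bounded. This proves \eqref{tr1}.

Again by \eqref{llt1}, the latter ratio tends to $1$ if $K=o(n)$ and $\frac\eps{\sqrt n}(\mu-Km/n)\to0$. This condition is clear if $K$ is bounded. In the other case it holds in probability, by the last statement of Lemma~\ref{llt}. This proves \eqref{tr2}.
\end{proof}

Since the proposition holds for arbitrary sequences of arcs and sets, its error term is uniform in these choices. We define:
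\begin{equation}
 \Lambda(k)=2n\sum_{j\geq k}a_j.
\end{equation}

\begin{cor}\label{first}
Under $\PP_{n,m}$, the expected number of small closed arcs of size at least $k$ is at most $C\Lambda(k)$. In particular $\PP_{n,m}(L_2\geq k)\leq C\Lambda(k)$. If moreover $\liminf m/(n\log n)>1/\pi^2$, then $\PP_{n,m}(L_1>n/2)\to1$.
\end{cor}

\begin{proof}
The first two statements follow from \eqref{tr1} with $r=1$, and Lemma~\ref{arcs}. The extra hypothesis implies $\eta\sqrt n\to0$, since $1/\eps\geq m/n$. By \eqref{tr1} and \eqref{ratio}, a given point is covered with probability at most $Cs_n$, which tends to $0$ by Lemma~\ref{sums}. We conclude with Markov's inequality and Lemma~\ref{arcs}.
\end{proof}

\section{Fixing the number of crossings by a comparison of paths}\label{compar}

This section treats all $m\gg n^{3/2}$, up to $m=\binom n2$. It needs no estimate for $T_{n,m}$.

\subsection{The comparison inequality}

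We use the FKG inequality \cite{FKG} in the following form. Let $w$ be a positive function on a finite distributive lattice, such that $w(h\vee h')w(h\wedge h')\geq w(h)w(h')$. Then, under the law proportional to $w$, a weakly increasing function and a weakly decreasing function have non-positive covariance.

\begin{prop}\label{fkg}
Let $n<m\leq\binom n2$ and $0<q\leq1-n/m$. For any arc $J$, we have:
\[ \PP_{n,m}(J\text{ is closed})\leq\QQ_n(J\text{ is closed}). \]
\end{prop}

This is a consequence of the next lemma. For $h\in\{1,\dots,n\}^n$, let $W(h)$ be the number of sequences of labels $0\leq x_i<h_i$ with sum $m$, and let $w(h)=\prod_i[h_i]_q$.

\begin{lem}\label{mono}
With the hypotheses of Proposition~\ref{fkg}, $W(h)/w(h)$ is weakly increasing in each $h_i$.
\end{lem}

\begin{proof}
Fix $i$ and the other heights. Let $b_s$ be the number of choices of the other $n-1$ labels with sum $s$. Given such a choice $x$, a positive label $x_l$ can be decreased by $1$, and we give this move the weight $x_l$. The moves starting from $x$ have total weight $s$. The moves ending at a given choice $x'$ have total weight at most $\sum_l(x'_l+1)=s+n-2$. So:
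\[ s\,b_s\leq(s+n-2)\,b_{s-1}. \]
For $s\geq m-n+2$ we have $s/(s+n-2)\geq q$, hence $b_{s-1}\geq qb_s$. Thus the sequence $q^{-t}b_{m-t}$ is weakly increasing for $0\leq t\leq n-1$. Now
\[ \frac{W(h)}{[h_i]_q}=\frac{\sum_{t<h_i}q^t\,(q^{-t}b_{m-t})}{\sum_{t<h_i}q^t} \]
is a weighted mean of its first $h_i$ terms, so it is weakly increasing in $h_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fkg}]
By rotation we can take $J=\{1,\dots,2j\}$, so that the event is $h_j=1$. The set $\mathfrak D_n$ is closed under coordinatewise maximum and minimum, so it is a distributive lattice. Since $w$ is a product over coordinates, $w(h\vee h')w(h\wedge h')=w(h)w(h')$. The law of $h$ is proportional to $w$ under $\QQ_n$, and to $W$ under $\PP_{n,m}$. It remains to apply the FKG inequality to the increasing function $W/w$ and the decreasing function $\mathbf 1(h_j=1)$.
\end{proof}

\subsection{The range $m\gg n^{3/2}$}

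\begin{prop}\label{dense}
If $m/n^{3/2}\to\infty$, then $\PP_{n,m}(L_2\geq2)\to0$.
\end{prop}

\begin{proof}
Define $q=e^{-\eps}$ by $1-q=\max(n/m,n^{-3/5})$. Then $n\eps^2\to0$ and $\eps\geq n^{-3/5}$. From Lemma~\ref{arcs}, Proposition~\ref{fkg} and \eqref{closedQ}:
\[ \PP_{n,m}(L_2\geq2)\leq2n\sum_{2\leq j\leq n/2}\frac{a_ja_{n-j}}{a_n}. \]
For $j\leq1/\eps$, we have $jI'(n\eps/2)\leq C/(n^2\eps^3)\to0$ by \eqref{Iinf}. So $a_{n-j}/a_n$ is bounded by \eqref{ratio}, and these terms contribute $O(n\eps^2)$ by Lemma~\ref{sums}. By \eqref{Delta} and \eqref{ratio}, the other terms contribute $O(n^2e^{-c/\eps})$. Both quantities tend to $0$.
\end{proof}

\section{Proofs of the two theorems}\label{proofs}

From now on $q=m/(m+n)$. We write $(N)_r=N(N-1)\cdots(N-r+1)$, and use the method of moments as follows. Suppose that $\EE(N)_r\sim\lambda_n^r$ for each $r\geq1$. If $\lambda_n$ has a finite limit, then $N$ converges to the Poisson law with this mean. If $\lambda_n\to\infty$, then $N\to\infty$ in probability.

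\subsection{The bounded case}

\begin{proof}[Proof of Theorem~\ref{th1}]
First let $\lambda=\infty$. By passing to subsequences, we can assume that either $m/n^{3/2}\to\infty$ or $m=O(n^{3/2})$. In the first case we apply Proposition~\ref{dense}. In the second, Corollary~\ref{first} and Lemma~\ref{sums} give $\PP_{n,m}(L_2\geq k)=O(n\eps^k)$, which tends to $0$.

Now let $\lambda<\infty$, so that \eqref{H} holds. Let $N$ be the number of closed arcs of size $k$ that carry a connected diagram. These arcs are components, so they are pairwise disjoint. There are $(1+o(1))(2n)^r$ ordered $r$-tuples of disjoint arcs of size $k$. Under $\QQ_k$, the probability of being connected tends to $\kappa_k/(2k-1)!!$. So \eqref{tr2} and Lemma~\ref{sums} give:
\[ \EE(N)_r\sim\lambda_n^r,\qquad\text{where }\ \lambda_n=2n\kappa_k(\eps/4)^k\longrightarrow\frac{2\kappa_k}{(4\lambda)^k}. \]
If $\lambda=0$, then with probability tending to $1$ we have $N\geq2$, and hence $L_2\geq k$.

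If $0<\lambda<\infty$, then $\Lambda(k+1)=O(n\eps^{k+1})\to0$. By Corollary~\ref{first}, with probability tending to $1$, we have $L_1>n/2$ and every small closed arc has size at most $k$. On this event, Lemma~\ref{arcs} shows that $L_2\geq k$ if and only if $N\geq1$. So \eqref{main1} follows from the Poisson limit of $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
If $\liminf\log m/\log n>1$, then Theorem~\ref{th1} applies with $\lambda=\infty$ for some $k$. Otherwise there is a subsequence along which it applies with $\lambda=0$ for every $k$, and then $L_2\to\infty$ in probability along this subsequence.
\end{proof}

\subsection{A Poisson approximation for long arcs}

In the rest of this section we make the hypotheses of Theorem~\ref{th2}. They imply \eqref{H}, $m=o(n^{3/2})$ and $\eta\sqrt n\to0$. A long closed arc need not carry a connected diagram, so we use a weaker property.

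\begin{defn}
A diagram of size $l$ is \emph{$\delta$-good} if the points $1$ and $2l$ belong to the same component, and this component has size at least $(1-\delta)l$.
\end{defn}

\begin{prop}\label{poisson}
Let $R>1$ be fixed. Suppose that $k\to\infty$, $k=o(n)$ and $k+1\leq k'\leq Rk$. Let $\lambda_n=2n\sum_{k\leq j\leq k'}a_j$. There is a sequence $\delta\to0$ with the following properties, where $N$ is the number of closed arcs with size in $[k,k']$ that carry a $\delta$-good diagram.
\begin{enumerate}
\item For each $r\geq1$, we have $\EE(N)_r\sim\lambda_n^r$.
\item The expected number of other closed arcs with size in $[k,k']$ is $o(\lambda_n)$.
\item We have $\PP_{n,m}\big(N\geq1\text{ and }L_2<(1-\delta)k\big)\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\sigma=\max_{k\leq l\leq k'}s_l$, which tends to $0$ by Lemma~\ref{sums}, and let $\delta=\sqrt\sigma$. By Lemma~\ref{arcs}, a diagram of size $l$ is $\delta$-good if the points $1$ and $2l$ are not covered and the proportion of covered points is at most $\delta$. So for $k\leq l\leq k'$:
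\begin{equation}\label{good}
 \QQ_l(\text{not $\delta$-good})\leq2\sigma+\sigma/\delta\longrightarrow0.
\end{equation}
With \eqref{tr1}, this proves the second point.

We check that, for $n$ large, two distinct arcs $J$ and $J'$ counted by $N$ are disjoint. Let $K$ and $K'$ be the components of their endpoints. The complement of $J$ is the only maximal run of points outside $K$ that has more than $n$ points. So $K$ determines $J$, and $K\neq K'$. If the arcs meet, then one of them contains the first point of the other, say $J$ contains the first point of $J'$. Being closed, $J$ contains all of $K'$. Then $K'$ has size at most $\delta Rk$, which is less than $(1-\delta)k$, a contradiction.

So $(N)_r$ counts tuples of disjoint arcs. For given sizes in $[k,k']$ there are $(1+o(1))(2n)^r$ possible tuples, and the first point follows from \eqref{tr2} and \eqref{good}.

Finally, if $N\geq1$ there is a component with size between $(1-\delta)k$ and $k'=o(n)$. By Corollary~\ref{first}, with probability tending to $1$ there is also a component of size greater than $n/2$. This gives the third point.
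\end{proof}

\subsection{The unbounded case}

\begin{proof}[Proof of the first two cases of Theorem~\ref{th2}]
We sum \eqref{aj2} and compare the sum with an integral. Uniformly for $v$ bounded away from $0$, this gives:
\begin{equation}\label{Lam}
 \Lambda(v\eps^{-2})\sim\frac{\pi\rho}2\int_v^\infty t^{-3/2}e^{\pi^2/t}dt=\rho\int_0^{\pi/\sqrt v}e^{r^2}dr.
\end{equation}
In the first case, let $k_0=\rho^2\eps^{-2}=128(n\eta)^2$ and $F(y)=\pi/\sqrt y$. In the second case, let $k_0=\eps^{-2}$ and $F(y)=\rho_0\int_0^{\pi/\sqrt y}e^{r^2}dr$. In both cases $k_0\to\infty$, $k_0=o(n)$, and $\Lambda(yk_0)\to F(y)$ by \eqref{Lam}. The function $F$ is continuous and tends to $0$ at infinity.

Fix $0<y<Y$, and apply Proposition~\ref{poisson} with $k=yk_0$ and $k'=Yk_0$. Then $\PP_{n,m}(N=0)\to e^{-F(y)+F(Y)}$. If $L_2\geq k$, then by Lemma~\ref{arcs} there is a small closed arc of size at least $k$. Either this arc is counted by $N$, or it is counted in the second point of Proposition~\ref{poisson}, or its size exceeds $k'$. With Corollary~\ref{first} we get:
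\[ \liminf\PP_{n,m}(L_2<yk_0)\geq e^{-F(y)+F(Y)}-CF(Y). \]
In the other direction, the third point of Proposition~\ref{poisson} shows that for any $y'<y$:
\[ \limsup\PP_{n,m}(L_2\leq y'k_0)\leq e^{-F(y)+F(Y)}. \]
Letting $Y\to\infty$ and using the continuity of $F$, we obtain $\PP_{n,m}(L_2\leq yk_0)\to e^{-F(y)}$.
\end{proof}

\begin{proof}[Proof of the third case of Theorem~\ref{th2}]
The equation defining $x$ can be written in the two forms
\begin{equation}\label{eqx}
 ne^{-I(x)/\eps}=\sqrt\eps,\qquad \pi^2/2-I(x)=\eps\log(8\sqrt2/\rho).
\end{equation}
Since $\rho\to0$, it has a solution for $n$ large. Since $\pi^2/2-I(x)\leq C/x$, the quantity $v=\eps(1+x)$ tends to $0$. Let $k_0=x/\eps$. Then $k_0=o(\eps^{-2})=o(n)$. Also $k_0\to\infty$, because for fixed $R$ we have $I(R\eps)/\eps\sim R\log(1/\eps)=o(\log n)$.

Let $G=xI'(x)/\eps$. If $x\geq1$, then $G\geq c/v$ by \eqref{Iinf}. If $x<1$, then $G\geq cI(x)/\eps\geq c\log n$ by \eqref{I0}, while $\log(1/v)=o(\log n)$. In both cases:
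\begin{equation}\label{G}
 G/\log(1/v)\longrightarrow\infty.
\end{equation}

Fix $0<\beta<\frac12$. From \eqref{I0} and \eqref{Iinf} we have $I'(2x)\geq cI'(x)$. So by concavity:
\[ I((1+\beta)x)\geq I(x)+c\beta\eps G,\qquad I((1-\beta)x)\leq I(x)-\beta\eps G. \]
The first inequality, together with \eqref{tail}, \eqref{eqx} and \eqref{G}, gives:
\[ \Lambda\big((1+\beta)k_0\big)\leq Cv^{-1/2}e^{-c\beta G}\longrightarrow0. \]
By Corollary~\ref{first}, $L_2<(1+\beta)k_0$ with probability tending to $1$.

Now take $k=(1-2\beta)k_0$ and $k'=(1-\beta)k_0$ in Proposition~\ref{poisson}. The second inequality, together with \eqref{aj1} and \eqref{eqx}, gives:
\[ \lambda_n\geq c\beta k_0(1+x)^{-3/2}\sqrt\eps\;e^{\beta G}\geq c\beta\sqrt v\,e^{\beta G}\longrightarrow\infty. \]
In the middle step, $k_0(1+x)^{-3/2}\sqrt\eps$ is at least $cv^{-1/2}$ if $x\geq1$, and at least $c\sqrt v$ if $x<1$. So $N\to\infty$ in probability, and $L_2\geq(1-\delta)(1-2\beta)k_0$ with probability tending to $1$. Since $\beta$ is arbitrary, $L_2/k_0\to1$.
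\end{proof}

\section{Some particular ranges of $m$}\label{ranges}

We restate Theorem~\ref{th2} in terms of $m$, using $1/\eps=m/n+\frac12+o(1)$.

\subsection{The order $n\log n$}

\begin{prop}
Let $m\sim\gamma n\log n$. Then, in probability:
\begin{itemize}
\item $\log L_2/\log n\to2-\pi^2\gamma$ if $1/\pi^2<\gamma<2/\pi^2$,
\item $L_2/\log n\to\gamma\,I^{-1}(1/\gamma)$ if $\gamma>2/\pi^2$.
\end{itemize}
If $m=\frac2{\pi^2}n(\log n+\frac12\log\log n+s+o(1))$ for a real number $s$, then for each $y>0$:
\[ \PP_{n,m}\Big(L_2\leq\frac{4y}{\pi^4}\log^2n\Big)\longrightarrow
 \exp\Big(-\frac{16}\pi e^{-s-\pi^2/4}\int_0^{\pi/\sqrt y}e^{r^2}dr\Big). \]
\end{prop}

\begin{proof}
When $m\sim\gamma n\log n$ we have $\rho=n^{1-\pi^2\gamma/2+o(1)}$ and $\eps\log(n/\sqrt\eps)\to1/\gamma$. So the first two statements come from the first and third cases of Theorem~\ref{th2}. For the last one, $\rho\to\frac{16}\pi e^{-s-\pi^2/4}$ and $\eps^{-2}\sim\frac4{\pi^4}\log^2n$, and we apply the second case.
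\end{proof}

The constant in the logarithmic case has a simple parametrization. If $\phi\in(0,\frac\pi2)$ is such that $1/\gamma=2\phi^2-4\phi\tan\phi\,\log\sin\phi$, then $L_2/\log n\to2\gamma\phi\tan\phi$.

\subsection{Between $n\log n$ and the powers of $n$}

\begin{prop}
If $m/(n\log n)\to\infty$ and $m=n^{1+o(1)}$, then in probability:
\[ L_2\sim\frac{\log n}{\log\big(m/(n\log n)\big)}. \]
\end{prop}

\begin{proof}
Here $\rho\to0$ and $I(x)\sim\eps\log n\to0$. By \eqref{I0}, $x\sim\eps\log n/\log(1/(\eps\log n))$.
\end{proof}

\begin{rem}
If we formally put $m=n^{1+1/k}$ in this formula, we get $L_2\sim k$. This agrees with the thresholds of Theorem~\ref{th1}.
\end{rem}

\section{Concluding remarks}

Theorem~\ref{th1} answers the question of Acan and Pittel for all $m$ with $m/n\to\infty$. Theorem~\ref{th2} does not cover $m\leq(1/\pi^2+o(1))\,n\log n$. In that range, with $m/n\to\infty$, we have proved only that $L_2\to\infty$.

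Under $\QQ_n$, the components form a simply generated non-crossing partition in the sense of Kortchemski and Marzouk \cite{KM}. Their limit theorems concern a fixed sequence of weights, whereas here the weights vary with $n$ because $q\to1$. It would be interesting to know which of the laws in Theorem~\ref{th2} persist for other varying weights.

Proposition~\ref{fkg} compares $\PP_{n,m}$ with a weighted model, and only through the underlying Dyck path. It does not embed the intersection graph with $m$ crossings in the one with $m+1$ crossings, and we do not know whether such a coupling exists.

Finally, the formulas of \cite{JV} also count permutations by crossings, through Laguerre histories, and they have the same shape as \eqref{TR}. One may expect a similar sequence of thresholds for random permutations with a given number of crossings.

\end{document}
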